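\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\G}{\mathscr G}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\U}{\mathscr U}
\newcommand{\W}{\mathscr W}
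\newcommand{\X}{\mathcal X}
\newcommand{\Sym}{\mathrm S}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\UU}{\mathrm U}
\newcommand{\Klin}{K'_{\mathrm{lin}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Irr}{Irr}

\title[Singular representations and dual pairs of Lie supergroups]{Classification of singular representations of real classical groups by dual pairs of Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Howe--Li classification of representations of low rank from unitary representations to arbitrary irreducible Harish-Chandra modules of the real classical groups. The parameters are representations of Lie supergroups. More precisely, we prove that every irreducible singular module of rank $r$ is, up to a character, a quotient of the Spinor-Oscillator representation of a dual pair whose other member is a classical supergroup on a space of dimension $r|s$, and that Howe duality holds for these modules with multiplicity one. As an application, we parametrize all irreducible Harish-Chandra modules of $\Mp(2n,\R)$ of rank $r<n$ by an explicit set of irreducible modules of the supergroups $\mathbf{OSp}(p,q|2k)$ with $p+q=r$.
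\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rank of a representation of a classical group is a measure of its size that is adapted to the theory of dual pairs. It was introduced by Howe \cite{HoweRank}, and it singles out the unitary representations that the Theta Correspondence produces from small groups.

The nilradical of a Siegel parabolic subalgebra of $\mathfrak{sp}(2n,\C)$ is abelian, and its enveloping algebra is the polynomial ring in the entries of a symmetric matrix $(z_{ab})$ of size $n$. Set
\[
\delta_0:=1\,,\qquad \delta_j:=\det(z_{ab})_{1\leq a,b\leq j}\in\U(\mathfrak{sp}(2n,\C))\,,\qquad(1\leq j\leq n)\,.
\]
An irreducible unitary representation of the metaplectic group $\Mp(2n,\R)$ has rank $r<n$ if its smooth vectors are annihilated by $\delta_{r+1}$ but not by $\delta_r$.

\begin{theo}[\cite{HoweRank,LiSingular,LiRank}]\label{HoweLi}
Let $r<n$. The Theta Correspondence is a bijection from the disjoint union of the unitary duals of the groups $\OO(p,q)$, $p+q=r$, onto the set of irreducible unitary representations of $\Mp(2n,\R)$ of rank $r$.
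\end{theo}

Li proved the analogous result, up to twisting by characters, for all classical groups of Type I. For further developments we refer to \cite{Salmasian,GS}. As Gurevich and Howe emphasize in \cite{GH}, this theory leaves out the non-unitary admissible representations. For those, $\delta_{r+1}$ can be nilpotent without being zero, and Theorem \ref{HoweLi} already breaks down at $r=0$. Indeed $\delta_1$ is nilpotent on every finite dimensional representation, while $\OO(0)$ produces only the trivial one. The missing representations come from a dual pair in an orthogonal group.

\begin{theo}[\cite{HoweRemarks,HoweSchur}]\label{Skew}
The spinor module $\Lambda(\C^{2n}\otimes\C^k)$ defines a bijection from the set of irreducible representations of $\Sp(2k,\C)$ whose highest weight satisfies $\mu_1\leq n$ onto the set of irreducible finite dimensional $\mathfrak{sp}(2n,\C)$-modules annihilated by $\delta_1^{k+1}$.
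\end{theo}

The groups in these two theorems are the two factors of the even part of an orthosymplectic Lie supergroup. Dual pairs of Lie supergroups were classified by Merino and Salmasian \cite{MS}. If $E$ is a superspace with an even, non-degenerate, $(-1)$-supersymmetric form, such a pair in $\mathbf{SpO}(E)$ acts on the Weyl-Clifford algebra $\mathbf{WC}(E)$. It has the following double commutant property, which rests on the invariant theory of \cite{Sergeev} (see also \cite{LZ}).

\begin{theo}[{\cite[Theorem 2.6 and its proof]{MS}}]\label{DCT}
Let $(\G,\G')$ be an irreducible reductive dual pair in the complex supergroup $\mathbf{SpO}(E)$. Then $\Sym(\g')\to\Sym(E)^{\G}$ is surjective. Consequently, every element of $\mathbf{WC}(E)^{\G}$ of degree at most $2j$ is the image of an element of $\U(\g')$ of degree at most $j$.
\end{theo}

We show that these dual pairs supply exactly what is needed to remove unitarity from the theorem of Howe and Li.

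\begin{rema}
Howe duality is deduced from Theorem \ref{DCT} in \cite[Section 10]{MS} for the supergroups $\mathbf{SpO}(2k|1)$, whose finite dimensional modules are semisimple (see also \cite{LaM}). From our point of view this is the case of rank one. Its first instance is Kr\'ysl's duality between $\mathfrak{osp}(1|2)$ and the metaplectic group \cite{Krysl}. At the level of ideals, Protsak \cite{Protsak} studied the transfer along ordinary dual pairs and its relation to rank. Our two integers $r$ and $s$ are analogous to the rank and the Grassmann number of a primitive ideal of $\U(\mathfrak{sl}(\infty))$ in \cite{PP}.
\end{rema}

\section{Main results}\label{SectionMain}

All Lie algebras are complexified. Let $G'$ be one of the real groups in the first column of Table \ref{TablePairs}. Here $\widetilde\UU(a,b)$ is the double cover on which $\det^{1/2}$ is defined, so that the representations of $\Sp(2n,\R)$ and $\UU(a,b)$ are included. We write $\g'=\kk'\oplus\p'$ for a Cartan decomposition, $K'$ for the complexified maximal compact subgroup, and $\U:=\U(\g')$.

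The Lie algebra $\g'$ is $\g(W)=\mathfrak{sp}(W)$, $\mathfrak{so}(W)$ or $\mathfrak{gl}(W)$, and we speak of the symplectic, orthogonal and linear cases. When $G'$ is a complex group, $\g'$ is a sum of two copies of $\g(W)$, and conditions on an element of $\g'$ are imposed on both of its components.

\begin{defn}
For $y\in\g(W)$, let
\[
m(y):=\dim W-2\rk y+\rk y^2
\]
be the number of Jordan blocks of size one and eigenvalue zero. We call $y$ \emph{singular} if $m(y)\geq1$ in the symplectic and linear cases, and if $m(y)\geq3$ in the orthogonal case.

The variety of a primitive ideal of $\U$ is the closure of the orbit of a nilpotent element $e$ \cite{Joseph}. The \emph{rank} of the ideal is $\rk e$, and the ideal is \emph{singular} if $e$ is. We apply the same terms to an irreducible $(\g',K')$-module through its annihilator.
\end{defn}

A module of rank $r$ is automatically singular if $2r<\dim W$ (in the orthogonal case, if $2r\leq\dim W-3$). For $\Mp(2n,\R)$ this is the range $r<n$ of Theorem \ref{HoweLi}. The definition also allows much larger ranks, up to $2n-3$ for this group.

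\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
$G'$ & $\G$ & $H_\R$ & $r$\\ \hline
$\Mp(2n,\R)$ & $\mathbf{OSp}(r|s)$ & $\OO(p,q)$ & $p+q$\\ \hline
$\Sp(a,b)$ & $\mathbf{OSp}(r|s)$ & $\OO^*(2p)$ & $2p$\\ \hline
$\Sp(2n,\C)$ & $\mathbf{OSp}(r|s)\times\mathbf{OSp}(r|s)$ & $\OO(p,\C)$ & $p$\\ \hline
$\SO(a,b)$ & $\mathbf{SpO}(r|s)$ & $\Sp(2p,\R)$ & $2p$\\ \hline
$\SO^*(2n)$ & $\mathbf{SpO}(r|s)$ & $\Sp(p,q)$ & $2p+2q$\\ \hline
$\SO(n,\C)$ & $\mathbf{SpO}(r|s)\times\mathbf{SpO}(r|s)$ & $\Sp(2p,\C)$ & $2p$\\ \hline
$\widetilde\UU(a,b)$ & $\mathbf{GL}(r|s)$ & $\UU(p,q)$ & $p+q$\\ \hline
$\GL(n,\R)$ & $\mathbf{GL}(r|s)$ & $\GL(p,\R)$ & $p$\\ \hline
$\GL(n,\mathbb H)$ & $\mathbf{GL}(r|s)$ & $\GL(p,\mathbb H)$ & $2p$\\ \hline
$\GL(n,\C)$ & $\mathbf{GL}(r|s)\times\mathbf{GL}(r|s)$ & $\GL(p,\C)$ & $p$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Partners of dimension $r|s$. The integer $s$ is even, except that it is arbitrary for $\SO(n,\C)$.}\label{TablePairs}
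\end{table}

By a \emph{partner of $G'$ of dimension $r|s$} we mean the data $(\G,H_\R)$ of Table \ref{TablePairs}. They come from the real dual pairs of \cite[Theorems 2.3 and 2.4]{MS} with one purely even member. The complex supergroup $\G=(G,\g)$ acts on a superspace $V$ of dimension $r|s$. We have $E=V\otimes W$, or $E=\Hom(W,V)\oplus\Hom(V,W)$ in the linear case, with two copies of everything if $G'$ is complex. Thus $G=H\times H_1$, where $H$ acts on $V_{\bar0}$ and $H_1$ on $V_{\bar1}$, and $H_\R$ is a real form of $H$. In three rows of the table the partner depends on an ordered pair $(p,q)$, called its signature.

Let $\h=\kk_H\oplus\p$ and $K_H$ be the Cartan data of $H_\R$. We write
\[
\A:=\mathbf{WC}(E)=\W\otimes\Cl\,,\qquad \Omega:=\omega\otimes\Sigma\,,
\]
where $\omega$ is the Fock module of the Weyl algebra $\W$ of $E_{\bar0}$ attached to $(H_\R,G')$, and $\Sigma$ is the simple module of the Clifford algebra $\Cl$ of $E_{\bar1}$. This is the Spinor-Oscillator representation. It carries commuting actions of $(\g',K')$ and $(\g,\widetilde K)$, where $\widetilde K$ is a double cover of $K:=K_H\times H_1$ (see Section \ref{SectionFock}).

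Let $\Irr(\G)$ be the set of classes of irreducible genuine $(\g,\widetilde K)$-modules. Here a $\g$-module is a module over the associative algebra $\U(\g)$, and no grading is recorded. The $\widetilde K$-finite dual $\pi^\vee$ of $\pi\in\Irr(\G)$ is a right module, and we set
\[
\Theta(\pi):=\pi^\vee\otimes_{\U(\g),\widetilde K}\Omega\,,\qquad\text{so that}\qquad
\Hom_{\g',K'}(\Theta(\pi),\pi')=\Hom(\Omega,\pi\otimes\pi')\,.
\]
The last space consists of the maps that commute with both actions. The module $\Theta(\pi)$ has finite length.

\begin{theo}[Howe duality for singular representations]\label{TheoDuality}
Fix a partner of $G'$ of dimension $r|s$.
\begin{enumerate}
\item For $\pi\in\Irr(\G)$, all composition factors of $\Theta(\pi)$ have rank at most $r$. At most one of them, counted with multiplicity, is singular of rank $r$. When it exists, we denote it by $\eta(\pi)$.
\item If $\eta(\pi_1)\cong\eta(\pi_2)$, then $\pi_1\cong\pi_2$.
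\end{enumerate}
\end{theo}

The notation follows the eta correspondence of Gurevich and Howe over finite fields \cite{GH}.

\begin{theo}[Classification of singular representations]\label{TheoClassification}
Let $\pi'$ be an irreducible singular $(\g',K')$-module of rank $r$. There exist a character $\chi$ of $G'$, an integer $s_0$ and, where relevant, a signature with the following property. For every $s\in s_0+2\Z_{\geq0}$, the partner of dimension $r|s$ has a unique $\pi_s\in\Irr(\G)$ such that
\[
\pi'\otimes\chi\cong\eta(\pi_s)\,.
\]
Moreover, for $\pi\in\Irr(\G)$ we have
\[
\dim\Hom\big(\Omega,\pi\otimes(\pi'\otimes\chi)\big)=\begin{cases}1&\text{if }\pi\cong\pi_s,\\0&\text{otherwise.}\end{cases}
\]
The signature is determined by $\pi'$.
\end{theo}

We say that the partner is in the \emph{stable range} if $\p'$ contains a singular element of rank $r$ and square zero. In this range we determine the domain of $\eta$. Let $\Sigma^\flat$ be the spinor module obtained by replacing $W$ with a space of dimension $\dim W-2r$ (Notation \ref{NotaFlat} fixes the action of $\widetilde H_1$).

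\begin{theo}[Non-vanishing]\label{TheoStable}
In the stable range, $\eta(\pi)$ exists if and only if $\Hom_{\widetilde H_1}(\Sigma^\flat,\pi)\neq0$.
\end{theo}

For the metaplectic group we can also describe the image of $\eta$ for each $s$.

\begin{theo}\label{TheoMp}
Let $0\leq r<n$ and $k\geq0$. Then $\eta$ is a bijection between the following sets:
\begin{enumerate}
\item the disjoint union, over $p+q=r$, of the sets of irreducible modules for the pair
\[
\big(\mathfrak{osp}(r|2k)\,,\ \OO(p,\C)\times\OO(q,\C)\times\Sp(2k,\C)\big)
\]
that contain an $\Sp(2k,\C)$-type whose highest weight satisfies $\mu_1\leq n-r$;
\item the set of irreducible Harish-Chandra modules of $\Mp(2n,\R)$ that are annihilated by $\delta_{r+1}^{k+1}$ and by no power of $\delta_r$.
\end{enumerate}
Every irreducible module of rank $r$ belongs to the second set for all large $k$.
\end{theo}

The case $r=0$ is Theorem \ref{Skew}, and the case $k=0$ is the admissible counterpart of Theorem \ref{HoweLi}. The reason why supergroups suffice is the following statement about ideals. Let $J_{r|s}$ be the kernel of $\U(\g(W))\to\mathbf{WC}(E)$, where $s$ may be odd in the orthogonal case. By Theorem \ref{DCT}, its variety is the set of elements of rank at most $r$.

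\begin{theo}[Singular primitive ideals]\label{TheoIdeals}
Let $I$ be a singular primitive ideal of $\U(\g(W))$ of rank $r$. In the linear case, twist $I$ by a suitable character of $\mathfrak{gl}(W)$. Then there exists $s_0$, even unless $\g(W)$ is orthogonal, such that $J_{r|s}\subseteq I$ for all $s\in s_0+2\Z_{\geq0}$.
\end{theo}

\begin{rema}
\begin{enumerate}
\item Theorem \ref{TheoClassification} has consequences in which no supergroup appears. Every singular module of rank $r$ is, up to a character, a quotient of $\omega\otimes F$ with $F$ finite dimensional. All elements of rank $r$ in its associated variety have the same signature, in the sense of Lemma \ref{LemmaGeometry}(1). A singular module of $\Mp(2n,\R)$ is genuine exactly when its rank is odd.
\item The singularity hypothesis cannot be dropped. A generic principal series of $\Sp(2,\R)$ has rank one, and its infinitesimal character does not occur in any $\omega\otimes F$ with $r=1$.
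\item We make no assertion about quotients of $\Omega$ of rank less than $r$, or about dual pairs in which both members have an odd part.
\end{enumerate}
\end{rema}

The proof of Theorem \ref{HoweLi} uses the spectral theorem and Mackey theory, and the argument of \cite[Section 10]{MS} uses complete reducibility. None of these is available here, and our strategy is as follows.

First, the invariant integral of $\G$ replaces the Reynolds operator. It is not a projection, but it behaves like one at the points of rank $r$. Second, we restrict $J_{r|s}$ to the finite W-algebra of a singular nilpotent element. There it is generated by the annihilator of a spinor module for the Lie algebra of the Jordan blocks of size one, and this gives Theorem \ref{TheoIdeals}. Third, we view Weyl-Clifford modules as $D$-modules on the Lagrangian of the Fock model and descend them along the Gram map. The module attached to $\pi$ becomes the Fourier transform of an irreducible flat bundle on an open subset of $H/K_H$. This gives Theorem \ref{TheoDuality}, and the same descent leads to Theorem \ref{TheoClassification}.

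Sections \ref{SectionIntegral} and \ref{SectionIdeals} carry out the first two steps. Section \ref{SectionFock} collects the facts on the Fock model, whose explicit realizations are given in Appendix \ref{AppendixFock}. Theorems \ref{TheoDuality} and \ref{TheoClassification} are proved in Sections \ref{SectionDuality} and \ref{SectionClassification}, and Theorems \ref{TheoStable} and \ref{TheoMp} in Section \ref{SectionStable}.

\section{Invariant integration on Weyl-Clifford modules}\label{SectionIntegral}

This section uses neither the real forms nor $\Sigma$. We therefore allow $s$ to be odd in all orthogonal cases, and to be different in the two factors when $G'$ is complex. Let $J$ be the kernel of $\U\to\A$, so that $\U/J=\A^\G$.

\begin{nota}
We filter $\A$, $\W$ and $\U$ by degree, so that symbols are functions on $E$, $E_{\bar0}$ and $\g'\cong\g'^*$ respectively. For a module $M$ over $\W$ or $\U$, let $\Supp M$ be the union of the associated varieties of its cyclic submodules. Thus $x\notin\Supp M$ if and only if every vector is killed by some element whose symbol does not vanish at $x$. The support of an extension is the union of the supports of its two terms. The support of an irreducible Harish-Chandra module lies in $\p'$ and meets the nilpotent orbit of its annihilator \cite[Theorem 8.4]{Vogan}.

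Let $\mu':E_{\bar0}\to\g'$ be the moment map, and let $E^\circ$ be the preimage of the set of elements of rank $r$. The fibres of $\mu'$ over that set are free closed $H$-orbits.
\end{nota}

Let $\mathscr C$ be the category of rational $\G$-modules, graded by the action of $-1\in H_1$, with an equivariant action of $\A$. The formula
\[
\xi\cdot v=\xi v-(-1)^{|\xi||v|}v\xi\,,\qquad(\xi\in\g)\,,
\]
in which the left side is the action of $\G$, defines a right action of $\U(\g)$ that commutes with $\A$. Hence an object of $\mathscr C$ is the same as a $G$-equivariant module over the ungraded tensor product
\[
\B:=\A\otimes\U(\g)^{\mathrm{op}}
\]
on which the differential of $G$ is $v\mapsto\xi v-v\xi$.

The space $\g_{\bar1}$ has even dimension and $G$ acts trivially on its top exterior power. So $\C[\G]$ is both coinduced and induced from $\C[G]$, and the invariant integral of $G$ gives a non-zero, even, two-sided invariant integral on $\C[\G]$ (see \cite{MSS}). For a rational $\G$-module $M$ we set
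\[
\Av(v):=\int_\G g\cdot v\,dg\,,\qquad(v\in M)\,.
\]
This is natural in $M$, and it induces a map $M_\G\to M^\G$ from coinvariants to invariants. Let $M\in\mathscr C$, $a\in\A$ and $v\in M$. Then $\Av(av)$ equals $a\Av(v)$ if $a$ is invariant, and $\Av(a)v$ if $v$ is invariant. Since inversion preserves the integral up to sign, we also have
\begin{equation}\label{EqParts}
\Av(a)v=\pm a\Av(v)\qquad\text{in }M_\G\,.
\end{equation}
We denote by $I_0\subseteq\U$ the preimage of $\Av(\A)$. It is a two-sided ideal containing $J$.

\begin{lemme}\label{LemmaIntegral}
Let $x\in E^\circ$, and let $\mathfrak l$ be a $\G$-stable left ideal of $\A$ such that $\gr\mathfrak l$ does not vanish at $x$. Then $\Av(\mathfrak l)$ contains the image of an element of $\U$ whose symbol does not vanish at $\mu'(x)$.
\end{lemme}

\begin{proof}
The group $H_1$ fixes $x$. The orbit map $\G/H_1\to E$ is a closed embedding on the underlying varieties. Its differential is injective on $\g_{\bar1}$, because $x$ maps $W$ onto $V_{\bar0}$ and, in the linear case, also embeds $V_{\bar0}$ into $W$. Hence $\C[E]\to\C[\G]^{H_1}$ is surjective.

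The image of $\gr\mathfrak l$ is an $H$-stable ideal that does not vanish at the base point, so it is all of $\C[\G]^{H_1}$. The integral is non-zero on this algebra, since it is right invariant and $H_1$ is reductive. Therefore $\Av(b)(x)\neq0$ for some homogeneous $b\in\gr\mathfrak l$. If $a\in\mathfrak l$ has symbol $b$, then $\Av(a)$ has symbol $\Av(b)$. Theorem \ref{DCT} now gives the required element of $\U$.
\end{proof}

\begin{coro}\label{CoroIntegral}
Let $M\in\mathscr C$.
\begin{enumerate}
\item The variety of $I_0$ contains no element of rank $r$.
\item The kernel and the cokernel of $\Av:M_\G\to M^\G$ are annihilated by $I_0$.
\item If $x\in E^\circ$ and $\mu'(x)$ is in the support of the $\U$-module $M^\G$, then $x$ is in the support of the $\W$-module $M$.
\end{enumerate}
\end{coro}

\begin{proof}
For (1), apply Lemma \ref{LemmaIntegral} to $\mathfrak l=\A$. For (3), apply it to the annihilator in $\A$ of a vector of $M^\G$, and use $\Av(\mathfrak l)\subseteq\mathfrak l$. In (2), the assertion on the kernel follows from \eqref{EqParts}. The assertion on the cokernel follows from $\Av(a)v=\Av(av)$ for $v\in M^\G$.
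\end{proof}

\begin{lemme}\label{LemmaSimple}
Let $M$ be a simple $\U/J$-module with $I_0M\neq0$. Then $\A\otimes_\U M$ has a unique simple quotient $\mathscr L(M)$ in $\mathscr C$, and $M$ embeds into $\mathscr L(M)^\G$. The same holds for simple $(\U/J,K')$-modules and $K'$-equivariant objects of $\mathscr C$.
\end{lemme}

\begin{proof}
The map $a\otimes v\mapsto\Av(a)v$ from $\A\otimes_\U M$ to $M$ is non-zero. Hence $\A\otimes_\U M\neq0$, and its generating subspace $1\otimes M$ is isomorphic to $M$. The operator $\Av$ maps $\A\otimes_\U M$ onto $1\otimes M$. A subobject on which $\Av$ is non-zero therefore contains $1\otimes M$. So a subobject is proper if and only if $\Av$ vanishes on it, and the sum of all proper subobjects is proper.
\end{proof}

\section{Singular primitive ideals}\label{SectionIdeals}

In this section $\g'=\g(W)$, and $e\in\g'$ is a singular nilpotent element of rank $r$. We fix an $\mathfrak{sl}_2$-triple $(e,h,e_-)$. Let $W_1\subseteq W$ be the space of its fixed vectors, so that $\dim W_1=m(e)$, and set $\q:=\g(W_1)$. We write $\g'_e$ for the centralizer of $e$ and $\mathcal S:=e+\g'_{e_-}$ for the Slodowy slice.

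We recall some properties of the finite W-algebra $\U_e$ from \cite{GG}, \cite[Section 4]{Ginzburg} and \cite[Sections 1.1, 1.3, 3.3 and 3.4]{Losev}. For $\mathfrak{gl}(W)$, the algebra $\U_e$ is the W-algebra of $\mathfrak{sl}(W)$ with the central variable $\mathrm{Id}_W$ adjoined.

\begin{enumerate}
\item[(W1)] The algebra $\U_e$ is filtered, and $\gr\U_e=\C[\mathcal S]$ with the transverse Poisson structure. The maximal ideal $\m$ of $e$ is the sum of the components of positive degree, and it starts in degree two. As a Lie algebra, $\m/\m^2=\g'_e$.
\item[(W2)] There is a Lie algebra embedding $\q\to\U_e$ under which $\xi$ has degree two and symbol $\xi|_{\mathcal S}$.
\item[(W3)] There is an exact tensor functor $M\mapsto M_\dagger$ from Harish-Chandra $\U$-bimodules to $\U_e$-bimodules, with $\U_\dagger=\U_e$. The adjoint action of $\q$ on $M_\dagger$ integrates to a rational action of a reductive group. A good filtration on $M$ induces one on $M_\dagger$, and $\gr M_\dagger=(\gr M)|_{\mathcal S}$ equivariantly.
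\end{enumerate}

We write $J=J_{r|s}$. Let $\mathfrak a_s$ be the kernel of $\U(\q)\to\Cl$. It is the ideal $J_{0|s}$ for the space $W_1$.

\begin{lemme}\label{LemmaLevel}
In the linear case, shift the embedding of $\q$ by a suitable character, independent of $s$. Then $\mathfrak a_s\subseteq J_\dagger$.
\end{lemme}

\begin{proof}
We first treat $s=0$. Let $y=e+z\in\mathcal S$ have rank at most $r$. On $\im e_-$, the operator $e_-e$ is invertible and preserves $h$-weights, while $e_-z$ lowers them. Hence $e_-y$ has rank $r$, and $e_-$ is injective on $\im y$. For $w\in W_1$ we have $e_-yw=ze_-w=0$, so $yw=0$. Thus the linear functions in $\q$ vanish at $y$.

By Theorem \ref{DCT}, $\gr J_{r|0}$ is the radical ideal of the variety of elements of rank at most $r$. Its restriction to $\mathcal S$ is radical by transversality. So by (W1) and (W2), $\q$ maps to scalars in $\U_e/(J_{r|0})_\dagger$. This defines a character of $\q$, which is zero when $\q$ is semisimple. In the linear case we subtract it. From now on $\q\subseteq(J_{r|0})_\dagger$.

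For general $s$, let $F$ be $\Cl$ with $\g'$ acting by left multiplication. The coproduct gives an embedding of bimodules
\[
\U/J\hookrightarrow\End(F)\otimes\U/J_{r|0}=(F\otimes\U)\otimes_\U\U/J_{r|0}\otimes_\U(\U\otimes F^*)\,,
\]
where $F\otimes\U$ has the diagonal left action and $\U\otimes F^*$ the diagonal right action. Hence $\U_e/J_\dagger$ embeds into $(F\otimes\U)_\dagger\otimes_{\U_e}M$, for a left module $M$ annihilated by $\q$.

By (W3), the right module $(F\otimes\U)_\dagger$ is generated by an $\mathrm{ad}\,\q$-stable copy of $F$. For $v$ in this copy, $u\in M$ and $\xi\in\q$ we have $\xi(v\otimes u)=[\xi,v]\otimes u$. So the left $\q$-module $(F\otimes\U)_\dagger\otimes_{\U_e}M$ is a quotient of a multiple of $F$. In particular $\mathfrak a_s$ annihilates $1\in\U_e/J_\dagger$.
\end{proof}

\begin{nota}
Set $N:=\ker e=W_1\oplus N_2$, where $N_2:=N\cap\im e$. We identify $\g'$ with $\Sym^2W$, $\Lambda^2W$ or $W\otimes W^*$. Accordingly, we let $\n(N)\subseteq\g'_e$ be $\Sym^2N$, $\Lambda^2N$ or $N\otimes(\im e)^\perp$. Set $d:=s/2+1$ in the symplectic case and $d:=s+1$ otherwise. Let
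\[
R(N)\subseteq\Sym^d(\n(N))
\]
be the span of the $d$-th powers of the elements $v^2$, $v\wedge w$ or $v\otimes\lambda$ of $\n(N)$. We define $R(W_1)\subseteq\Sym^d(\q)$ in the same way.
\end{nota}

The space $\n(N)$ maps to quadratic elements of $\Lambda(E_{\bar1})$, and
\begin{equation}\label{EqSFT}
\ker\big(\Sym(\n(N))\to\Lambda(E_{\bar1})\big)\ \text{ is generated by }R(N)\,.
\end{equation}
Indeed, $\Sym(\n(N))$ is a multiplicity-free sum of Schur modules. By skew duality \cite{HoweSchur}, the kernel consists of those whose diagram has more than $s$ columns. The smallest such diagram is that of $R(N)$. The ideal generated by one summand is the sum of those whose diagrams contain its diagram \cite{Abeasis,AD,DEP}. The same argument for $W_1$, together with Theorem \ref{DCT}, gives $R(W_1)\subseteq\gr\mathfrak a_s$.

The next lemma is a non-reduced version of the column removal of Kraft and Procesi \cite{KP}.

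\begin{lemme}\label{LemmaNakayama}
Let $\mathfrak b\subseteq J_\dagger$ be a two-sided ideal of $\U_e$. Then $\gr\mathfrak b\subseteq\m^d$, and its image $\mathrm{in}(\mathfrak b)$ in $\m^d/\m^{d+1}=\Sym^d(\g'_e)$ is a $\g'_e$-submodule of $R(N)$. If $R(W_1)\subseteq\mathrm{in}(\mathfrak b)$, then $\mathfrak b=J_\dagger$.
\end{lemme}

\begin{proof}
View $y\in\g'$ as a bilinear form on $W$, and choose a complement $C$ of $N$. (In the linear case, $y$ is a form on $W\times W^*$, and we also choose a complement of $(\im e)^\perp$.) Near $e$ the block $y_{CC}$ is invertible. The blocks $y_{CC}$, $y_{CN}$, $y_{NC}$ and the Schur complement
\[
\sigma(y):=y_{NN}-y_{NC}\,y_{CC}^{-1}\,y_{CN}\in\n(N)^*
\]
give coordinates, and $\sigma(y)=0$ if and only if $y$ has rank $r$.

Let $\gamma$ be the Gram matrix of a generic odd point of $E$ that vanishes on $C$. If $y$ has rank $r$, then $y+\gamma$ is the value of the moment map at a Grassmann-valued point of $E$. So every element of $\gr J$ vanishes at $y+\gamma$. This point has the same first three coordinates as $y$, and $\sigma(y+\gamma)=\gamma$. By \eqref{EqSFT}, the ideal $\gr J$ is contained, near $e$, in the ideal generated by $\sigma^*R(N)$.

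Let $\mathfrak j$ be the ideal generated by $\sigma^*R(N)$ in the local ring of $\mathcal S$ at $e$. In this ring we have $\gr\mathfrak b\subseteq\gr J_\dagger\subseteq\mathfrak j$. The differential of $\sigma$ at $e$ is restriction to $\n(N)$. Hence $\mathfrak j\subseteq\m^d$, and $\mathfrak j/\m\mathfrak j$ maps isomorphically onto $R(N)\subseteq\Sym^d(\g'_e)$. Since $\gr\mathfrak b$ is a Poisson ideal, $\mathrm{in}(\mathfrak b)$ is stable under $\g'_e$.

We claim that $R(W_1)$ generates the $\g'_e$-module $R(N)$. The subspace $W_1\cdot N_2\subseteq\n(N)$ acts on $N$ as $\Hom(W_1,N_2)$. Its exponentials move $W_1$ to every complement of $N_2$ in $N$. A generic vector of $N$ lies in such a complement, and so does a generic pair of vectors in the orthogonal case. In the linear case the same holds independently in $N$ and in $(\im e)^\perp$. This proves the claim.

If $R(W_1)\subseteq\mathrm{in}(\mathfrak b)$, we conclude that $\mathrm{in}(\mathfrak b)=R(N)$. By Nakayama's lemma, $\gr\mathfrak b$ and $\gr J_\dagger$ agree at $e$. They are graded ideals, so they are equal, and $\mathfrak b=J_\dagger$.
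\end{proof}

\begin{prop}\label{PropGenerated}
The two-sided ideal $J_\dagger$ of $\U_e$ is generated by $\mathfrak a_s$.
\end{prop}

\begin{proof}
Combine Lemmas \ref{LemmaLevel} and \ref{LemmaNakayama} with the inclusion $R(W_1)\subseteq\gr\mathfrak a_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoIdeals}]
Choose $e$ in the orbit of $I$. By (W3), the algebra $\U_e/I_\dagger$ is non-zero and finite dimensional. Let $Y$ be a simple module over it. It is generated by a weight vector of $\q$, and the weights of $\mathrm{ad}\,\q$ on $\U_e$ have integral coordinates. Hence $Y$ is a semisimple $\q$-module whose weights lie in a single coset of the integral lattice.

In the symplectic case these weights are integral. In the orthogonal case they are all integral or all half-integral, because $\dim W_1\geq3$. In the linear case they are integral up to a multiple of the trace. Twisting $I$ by $c\tr$ shifts them by $c\tr$, so we may assume that they are integral.

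A simple $\q$-module of highest weight $\lambda$ occurs in $\Cl$ as soon as $|\lambda_i|\leq s/2$ and $\lambda_i\in s/2+\Z$ for all $i$ \cite{HoweSchur}. Thus $\mathfrak a_sY=0$ for all large $s$ of the appropriate parity. By Proposition \ref{PropGenerated}, $(I+J)_\dagger$ annihilates $Y$, so it is a proper ideal. The variety of $I+J$ therefore contains $e$, and $\U/(I+J)$ has the same Gelfand--Kirillov dimension as $\U/I$. Since $I$ is prime, this forces $J\subseteq I$ \cite{BK}.
\end{proof}

\section{The Fock model of the Spinor-Oscillator representation}\label{SectionFock}

We return to the partners of Table \ref{TablePairs}. The Cartan involutions determine a decomposition $E_{\bar0}=L\oplus L^*$ into Lagrangians stable under $K_H\times K'$. Then $\W$ is the algebra $D(L)$ of differential operators on $L$, the space $L$ is the zero section of $E_{\bar0}=T^*L$, and $\omega=\C[L]$.

Let $\Klin$ be the quotient of $K'$ that acts faithfully on $W$, and let $K'_0$ be its identity component. An element $\xi\in\kk'$ has image
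\begin{equation}\label{EqXi}
\xi_L+\xi_{\Cl}+\kappa(\xi)
\end{equation}
in $\A$. Here $\xi_L$ is the vector field defined by $\xi$, the term $\xi_\Cl$ is quadratic in $\Cl$, and $\kappa(\xi)=-\frac12\tr(\xi|_L)$.

We let $K'$ act on $\omega$ by the geometric action times a character with differential $\kappa$, which we take to be trivial when $\kappa=0$. It acts on $\Sigma$ through the connected group generated by $\g'$. This is possible because, for even $s$ and one factor, $\Sigma$ is $\Lambda(W)^{\otimes s/2}$, or $(\Lambda W\otimes\Lambda W^*)^{\otimes s/2}$ in the linear case. For $\SO(n,\C)$ and any $s$, the restriction of $\Sigma$ to $\kk'$ is $\Lambda(W)^{\otimes s}$. The metaplectic cover of $K_H$ acts on $\omega$, and the preimage $\widetilde H_1$ of $H_1$ in $\mathrm{Pin}(E_{\bar1})$ acts on $\Sigma$. Together they define $\widetilde K$.

Let $f:L\to Z:=\p^*$ be the restriction of the moment map of $H$. Set
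\[
L^\circ:=L\cap E^\circ\,,\qquad L^\bullet:=\{x\in L^\circ\,:\,\mu'(x)\text{ is singular}\}\,.
\]
These are open cones in $L$. Let $\X:=H/K_H$, and let $\X^\circ$ be the affine open set of cosets $hK_H$ for which $hL$ is transverse to $L^*$. The following lemma is verified in Appendix \ref{AppendixFock}.

\begin{lemme}\label{LemmaGeometry}
\begin{enumerate}
\item The set $\mu'(L)$ is closed in $\p'$. Every element of $\p'$ of rank $r$ lies in $\mu'(L)$ for exactly one choice of signature.
\item The map $f$ is smooth on $L^\circ$, and the fields $\xi_L$ span its vertical tangent bundle. The fibres of $f|_{L^\bullet}$ are single $\Klin$-orbits.
\item The stabilizer of $x\in L^\circ$ in $K'_0$ is connected. Its reductive part is the group of the same type as $K'_0$ attached to a subspace of $W$ of dimension $m(\mu'(x))$.
\item Suppose that $L^\circ\neq\emptyset$. If $hK_H\notin\X^\circ$, the projection of $hL$ to $L$ does not meet $L^\circ$. If $hK_H\in\X^\circ$, then $hL$ is the graph of $d(\zeta\circ f)$ for a unique $\zeta\in Z^*$. This identifies $\X^\circ$ with $\{\zeta\in Z^*:\Delta(\zeta)\neq0\}$, for a polynomial $\Delta$ with $\Delta(0)\neq0$.
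\end{enumerate}
\end{lemme}

\begin{rema}\label{RemaFinite}
We use the following finiteness properties from \cite{HoweTrans}. The algebra $\C[L]^{K_H}$ is generated by the components of $\mu'$, and $\C[L]^{K'_0}$ is finite over $\C[Z]$. Consequently:
\begin{itemize}
\item each $\widetilde K$-isotypic component of $\Omega$ is finitely generated over $\U$, with support in $\mu'(L)$;
\item each $\kk'$-isotypic component of $\Omega$ is finitely generated over $\U(\h)$.
\end{itemize}
Moreover, the full lift for $(H_\R,G')$ of a module of finite length has finite length. Any $\pi\in\Irr(\G)$ has finite length over $\g_{\bar0}$, since it embeds into the module coinduced from one of its simple $(\g_{\bar0},\widetilde K)$-quotients. So $\Theta(\pi)$ has finite length. It is a quotient of $\Omega$, so its support lies in $\mu'(L)$ and its composition factors have rank at most $r$.
\end{rema}

\section{Howe duality for singular representations}\label{SectionDuality}

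In this section we prove Theorem \ref{TheoDuality}. We may assume that $L^\bullet\neq\emptyset$. All objects of $\mathscr C$ in this section, and their subobjects, are $K'$-equivariant. We call an object \emph{negligible} if its support as a $\W$-module does not meet $L^\bullet$.

Fix $\pi\in\Irr(\G)$. Let $T:=\Omega\otimes\pi^\vee$, where the right action of $\U(\g)$ is twisted by the parity automorphism. This is a $K$-equivariant $\B$-module, and the twist ensures that $T_{\g,K}=\Theta(\pi)$. Since $\Omega$ is a simple $\A$-module, $T$ is simple as a $(\B,K)$-module and it determines $\pi$.

We make $T$ equivariant under $H$ by applying the Bernstein functor (see \cite{KV}):
\[
P(\pi):=(\C[H]\otimes T)_{\h,K_H}\,.
\]
Here $\C[H]\otimes T$ is the space of regular functions $\varphi:H\to T$. The coinvariants are taken for right translation combined with the action on $T$. The group $H$ acts by left translation, $H_1\times K'$ acts on values, and $(b\varphi)(h)=(h^{-1}\cdot b)\varphi(h)$ for $b\in\B$. Then $P(\pi)\in\mathscr C$.

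Integration over $H$ identifies $P(\pi)_H$ with $T_{\h,K_H}$. It maps $\g_{\bar1}\cdot(\C[H]\otimes T)$, which equals $\C[H]\otimes\g_{\bar1}\cdot T$, onto $\g_{\bar1}\cdot T$. Hence
\begin{equation}\label{EqCoinvariants}
P(\pi)_\G=\Theta(\pi)\,.
\end{equation}

Set $\B_1:=\Cl\otimes\U(\g)^{\mathrm{op}}$, so that $\B=D(L)\otimes\B_1$. We regard $\B$-modules as quasi-coherent sheaves on $L$. The action of $K'$ on $\Omega$ differs from the geometric action of $\Klin$ on $\C[L]$ by units of $\Cl$. Dividing by these units, we obtain a geometric action of $\Klin$ on $P(\pi)$. It is respected by subobjects and by morphisms between subquotients.

\begin{prop}\label{PropFourier}
There exists a simple $(D(\X^\circ)\otimes\B_1,K)$-module $\mathscr N(\pi)$, which determines $\pi$, such that
\[
P(\pi)|_{L^\circ}\cong f^*\Phi(\pi)\,.
\]
Here $\Phi(\pi)$ is the $D(Z)$-module obtained from the $D(Z^*)$-module $\mathscr N(\pi)$ by Fourier transform. The isomorphism respects $\B$, $K$ and the geometric action of $\Klin$.
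\end{prop}

\begin{proof}
Let $\mathscr T$ be the homogeneous bundle on $\X$ with fibre $T\otimes\Lambda^{\mathrm{top}}\p$. The action of $\h$ used to define $P(\pi)$ gives a flat connection on $\mathscr T$ that commutes with $\B$. The module $P(\pi)$ is the top de Rham cohomology of $\mathscr T$.

\textbf{Step 1: restriction to $\X^\circ$.} Let $g\in\C[L]$ vanish outside $L^\circ$. We show that
\begin{equation}\label{EqClean}
\mathscr T(\X)[g^{-1}]=\mathscr T(\X^\circ)[g^{-1}]\,.
\end{equation}
Let $hK_H\notin\X^\circ$ be a point with values in an algebraically closed extension of $\C$. The linear forms that vanish on $hL$ act locally nilpotently on the fibre of $\mathscr T$ at this point. By Lemma \ref{LemmaGeometry}(4), $g$ vanishes on the projection of $hL$ to $L$, so $g$ is locally nilpotent on the fibre too.

Thus $\mathscr T(\X)[g^{-1}]$ has zero fibre at every prime $\mathfrak P$ outside $\X^\circ$. It is flat over $\C[\X]$, so its tensor product with $\C[\X]/\mathfrak P$ embeds into that fibre and vanishes. Hence so does its tensor product with every module supported outside $\X^\circ$. Applying this to the kernel and the cokernel of $\C[\X]\to\C[\X^\circ]$ gives \eqref{EqClean}.

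\textbf{Step 2: computation on $\X^\circ$.} Let $\zeta_i$ be coordinates on $Z^*$, let $f_i$ be the corresponding components of $f$, and let $\partial_j$ be the partial derivatives on $L$. The operators $\partial_j-\sum_i\zeta_i\partial_j(f_i)$ act locally nilpotently on $\mathscr T(\X^\circ)$. Let $\mathscr N$ be their joint kernel. Then
\[
\mathscr T(\X^\circ)=\C[L]\otimes\mathscr N\,.
\]
The space $\mathscr N$ consists of the sections with values in $1\otimes\Sigma\otimes\pi^\vee$, so the geometric action of $\Klin$ on it is trivial. It is stable under $\B_1$, $K$, $\C[\X^\circ]$ and the commuting operators $\nabla_i:=\partial/\partial\zeta_i-f_i$. The $\nabla_i$ make it a $D(\X^\circ)$-module.

By \eqref{EqClean}, $P(\pi)[g^{-1}]$ is the quotient of $\C[L][g^{-1}]\otimes\mathscr N$ by the images of the operators $f_i\otimes1+1\otimes\nabla_i$. On it, $\partial_j$ acts as $\partial_j\otimes1+\sum_i\partial_j(f_i)\otimes\zeta_i$. This is the pullback under $f$ of the $D(Z)$-module $\mathscr N$ on which the coordinates act by $-\nabla_i$ and the partial derivatives act by $\zeta_i$. These identifications are compatible as $g$ varies. We define $\mathscr N(\pi)$ to be $\mathscr N$, with the action of $K$ twisted by the character on constant top forms of $Z^*$.

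\textbf{Step 3: simplicity.} A submodule of $\mathscr N$ gives a $K$-stable $D(\X^\circ)\otimes\B$-submodule of $\mathscr T(\X^\circ)$. This is the localization of its intersection with $\mathscr T(\X_1)$, where $\X_1$ is the connected component containing $\X^\circ$. Left translation by an element of $\h$ differs from its action through $\B$ by a covariant derivative. So the intersection is stable under the identity component of $H$, and it is the space of sections of a homogeneous subbundle. The fibre of this subbundle is a $(\B,K)$-submodule of $T$, hence $0$ or $T$. Finally, the fibre of $\C[L]\otimes\mathscr N$ at $\zeta=0$ recovers $T$, and therefore $\pi$.
\end{proof}

The polynomial $\Delta$ acts on $D(Z)$-modules as a differential operator with constant coefficients.

\begin{lemme}\label{LemmaNegligible}
Let $M$ be a $\W$-module with $M|_{L^\bullet}\cong f^*\Psi$, where $\Delta$ is locally nilpotent on the $D(Z)$-module $\Psi$. Then $\Supp M$ does not meet $L^\bullet$.
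\end{lemme}

\begin{proof}
Let $x\in L^\bullet$. Choose a homogeneous $g\in\C[L]$ that vanishes outside $L^\bullet$ and satisfies $g(x)\neq0$. A $g$-torsion module does not have $x$ in its support. So it suffices to consider the vectors $1\otimes\psi\in M[g^{-1}]$.

Lift the coordinate vector fields of $Z$ to vector fields $v_i$ on $\{g\neq0\}$. Since $f$ is quadratic, we may take their coefficients to be homogeneous of degree $-1$. Then $v_i$ has degree zero in $\W[g^{-1}]$, and its symbol vanishes on $L$. With any ordering of the monomials, $\Delta(v)^j$ kills $1\otimes\psi$ for some $j$. For large $l$, the operator $g^l\Delta(v)^j$ lies in $\W$, and its symbol at $x$ is $g(x)^l\Delta(0)^j\neq0$.
\end{proof}

\begin{prop}\label{PropDichotomy}
\begin{enumerate}
\item If $P_1$ is a subobject of $P(\pi)$, then $P_1|_{L^\bullet}=0$ or $P(\pi)/P_1$ is negligible. In particular, a finite filtration of $P(\pi)$ has at most one non-negligible quotient.
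\item If $P(\pi_1)$ and $P(\pi_2)$ have a common non-negligible subquotient, then $\pi_1\cong\pi_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $Z^\bullet:=f(L^\bullet)$. By Lemma \ref{LemmaGeometry}(2), the maps $L^\bullet\to Z^\bullet$ and $\Klin\times L^\bullet\to L^\bullet\times_ZL^\bullet$ are smooth and surjective. By faithfully flat descent, invariant subsheaves of a pullback, and equivariant maps between pullbacks, come from $Z^\bullet$.

(1) Let $\Phi_1$ be the set of $\phi\in\Phi(\pi)$ such that $1\otimes\phi$ is a section of $P_1$ over $L^\bullet$. It is stable under $D(Z)\otimes\B_1$ and $K$, and $P_1|_{L^\bullet}=f^*\Phi_1$ by descent. If $\Phi_1\neq0$, then $\Phi_1[\Delta^{-1}]=\mathscr N(\pi)$ by simplicity. So $\Delta$ is locally nilpotent on $\Phi(\pi)/\Phi_1$, and Lemma \ref{LemmaNegligible} applies to $P(\pi)/P_1$.

(2) The argument just given, applied to the zero subobject, shows that $\Phi(\pi_i)$ embeds into its space of sections over $Z^\bullet$. By (1), the restriction of the common subquotient to $L^\bullet$ is $f^*\Phi_i$ for a non-zero submodule $\Phi_i\subseteq\Phi(\pi_i)$, for $i=1,2$. By descent we may identify $\Phi_1|_{Z^\bullet}$ with $\Phi_2|_{Z^\bullet}$. Inside the space of sections of this sheaf, $\Phi_1\cap\Phi_2$ is non-zero, as one sees by clearing denominators. Inverting $\Delta$ in it gives $\mathscr N(\pi_1)\cong\mathscr N(\pi_2)$.
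\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoDuality}]
The bound on the rank is in Remark \ref{RemaFinite}. Let $M:=\Av(P(\pi))$. By \eqref{EqCoinvariants} and Corollary \ref{CoroIntegral}, $M$ is a quotient of $\Theta(\pi)$ with the same composition factors of rank $r$.

Suppose that $M_2\subseteq M_1\subseteq M$ and that $\pi'=M_1/M_2$ is irreducible and singular of rank $r$. Then $I_0\pi'\neq0$. Since $\Av(\A M_i)=I_0M_i$, we have $\A M_1\neq\A M_2$. So $\A M_1/\A M_2$ is a non-zero quotient of $\A\otimes_\U\pi'$, and it maps onto $\mathscr L(\pi')$ by Lemma \ref{LemmaSimple}.

The support of $\pi'$ lies in $\mu'(L)$ and contains a singular element of rank $r$, so it meets $\mu'(L^\bullet)$. By Corollary \ref{CoroIntegral}(3), $\mathscr L(\pi')$ is not negligible. Now apply Proposition \ref{PropDichotomy}(1) to the filtration generated by a composition series of $M$. This gives the first assertion. The second follows from Proposition \ref{PropDichotomy}(2), because $\mathscr L(\eta(\pi))$ is a non-negligible subquotient of $P(\pi)$.
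\end{proof}

\section{Classification of singular representations}\label{SectionClassification}

Let $\pi'$ be an irreducible singular $(\g',K')$-module of rank $r$, and let $\pi'_0$ be a simple $\g'$-submodule. Choose a singular element of rank $r$ in $\Supp\pi'_0$. By Lemma \ref{LemmaGeometry}(1) it fixes the signature, and it lies in $\mu'(L^\bullet)$.

By Theorem \ref{TheoIdeals}, we can choose a character $c$ of $\g'$ and an odd dimension $s$ such that $J$ annihilates
\[
M:=\pi'_0\otimes c\,.
\]
For the moment $s$ is only as in Section \ref{SectionIntegral}. The parity conditions of Table \ref{TablePairs} will be proved in Lemma \ref{LemmaMonodromy}.

The $\B$-submodules of $\mathscr L(M)$ are stable under the identity component of $G$. So by Clifford theory, $\mathscr L(M)$ is a finite direct sum of simple $\B$-modules. By Corollary \ref{CoroIntegral}(3), the support of one summand $\mathscr L_1$ meets $L^\bullet$. Hence $\mathscr L_1|_{L^\bullet}\neq0$, by Lemma \ref{LemmaNegligible} with $\Psi=0$. Since $M$ generates $\mathscr L(M)$, the projection embeds $M$ into $\mathscr L_1$ as a $\g'$-module.

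Left multiplication by $\kk'$ on $\A\otimes_\U M$ is induced by the adjoint action on $\A$ and the action on $M$. By \eqref{EqXi}, the action $\xi\mapsto\xi_L$ on $\mathscr L_1$ is therefore locally finite, and it integrates to the universal cover of $K'_0$. The fundamental group of $K'_0$ acts by a character $\nu$. This is the ratio of the characters by which it acts on $M$ and on $\Cl\otimes\kappa$, where $\kk'$ acts on $\Cl$ by left multiplication.

\begin{lemme}\label{LemmaMonodromy}
\begin{enumerate}
\item Let $\mathscr F\subseteq\mathscr L_1$ be a coherent subsheaf that is stable under the fields $\xi_L$. Then the stabilizer of $x\in L^\circ$ in $\kk'$ acts trivially on the fibre of $\mathscr F$ at $x$.
\item The character $\nu$ is trivial.
\item One can choose $s$ as in Table \ref{TablePairs}, and $c$ is the differential of a character of $G'$.
\end{enumerate}
\end{lemme}

\begin{proof}
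(1) The fields $\xi_L$ span a subbundle of the tangent bundle of $L^\circ$. If $\xi$ fixes $x$, we can therefore write $\xi_L=\sum_ia_i\,(\xi_i)_L$ near $x$, with $\xi_i\in\kk'$ and $a_i(x)=0$.

(2) By local finiteness, there is such a sheaf $\mathscr F$ with a non-zero fibre at some $x\in L^\bullet$. By (1), $\nu$ is trivial on loops in the stabilizer of $x$.

For $\Sp(a,b)$, $\Sp(2n,\C)$ and $\GL(n,\mathbb H)$, the group $K'_0$ is simply connected. For $\GL(n,\R)$, both $M$ and $\Cl\otimes\kappa$ integrate to $K'_0$. In the other cases, $\nu$ factors through the fundamental group of $\GL(n,\C)$ or of $\SO(n,\C)$. This group is $K'_0$ itself, except for $\widetilde\UU(a,b)$ and $\SO(a,b)$. There $n=a+b$, and we use the inclusion of $K'_0$, noting that for $\widetilde\UU(a,b)$ the character $\kappa$ equals $\frac r2\tr$ up to an integral character.

By Lemma \ref{LemmaGeometry}(3) and the definition of singularity, the stabilizer of $x$ contains a standard $\GL(1,\C)$, respectively a standard $\SO(2,\C)$. These carry a generator of the fundamental group in question. So $\nu=1$.

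(3) For $\SO(a,b)$ and $\SO^*(2n)$, assertion (2) says that $\Cl$ integrates to $K'_0$, so $s$ is even. For $\SO(n,\C)$ it says that the two odd dimensions have the same parity. For every complex group we can then increase one of them and make them equal. For $\widetilde\UU(a,b)$ we get $c\in\frac12\Z\tr$, and for $\GL(n,\C)$ we get that $c$ is integral on $\kk'$. For $\GL(n,\R)$ and $\GL(n,\mathbb H)$ every $c$ integrates, and in the remaining cases $c=0$.
\end{proof}

The representation $\Omega$ is now defined for our choice of $s$.

\begin{prop}\label{PropSubquotient}
The $\g'$-module $M$ is a subquotient of $\Omega$.
\end{prop}

\begin{proof}
We first find an invariant local section of $\mathscr L_1$. Take $\mathscr F$ as in the proof of Lemma \ref{LemmaMonodromy}(2), and let $Y$ be an irreducible component of its support that meets $L^\bullet$. On a dense invariant open subset of $Y$, the subsheaf of $\mathscr F$ annihilated by the ideal of $Y$ is a non-zero $K'_0$-equivariant vector bundle. The stabilizers are connected, so they act trivially on its fibres.

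By Rosenlicht's theorem, after shrinking this subset we have a smooth quotient map whose fibres are the orbits. The bundle descends along it, and so has non-zero invariant local sections. We obtain $g\in\C[L]$, vanishing outside $L^\bullet$, and $0\neq\phi\in\mathscr L_1[g^{-1}]$ such that $\xi_L\phi=0$ for all $\xi\in\kk'$. Some $g^j\phi$ is a non-zero element of the simple module $\mathscr L_1$, so $\mathscr L_1\subseteq\B\phi$.

Let $\mathfrak l\subseteq\W$ be the left ideal of operators that annihilate $f^*\C[Z]$. Where $f$ is smooth, $\mathfrak l$ is generated by vertical vector fields. Hence $\mathfrak l\phi=0$. So the $\A$-module $\B\phi$ is a sum of quotients of
\[
Q:=(\W/\mathfrak l)\otimes\Cl\,,
\]
and $M$ is a quotient of a finitely generated $\g'$-submodule $Q_1$ of $Q$.

By the definition of $\mathfrak l$, the $\A$-linear maps $Q\to\Omega$ separate the points of $Q$. Since $\mathfrak l$ contains the fields $\xi_L$, the module $Q_1$ is generated by a finite dimensional $\kk'$-submodule $\tau'$. Therefore
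\[
\Hom_{\g'}(Q_1,\Omega)\subseteq\Hom_{\kk'}(\tau',\Omega)
\]
is finitely generated over $\U(\h)$, by Remark \ref{RemaFinite}. A finite set of generators already separates the points of $Q_1$. So $Q_1$ embeds into a finite sum of copies of $\Omega$.
\end{proof}

\begin{prop}\label{PropExhaustion}
There exist $\pi\in\Irr(\G)$ and a character $\chi$ of $G'$ with differential $c$ such that $\pi'\otimes\chi\cong\eta(\pi)$.
\end{prop}

\begin{proof}
By Proposition \ref{PropSubquotient}, $M$ is a subquotient of $\Omega(\tau):=\Hom_{\widetilde K}(\tau,\Omega)$ for some $\widetilde K$-type $\tau$. This is a finitely generated $(\g',K')$-module. Let $\mathfrak z$ be the annihilator of $M$ in the centre of $\U$. By the Artin--Rees lemma, $M$ is a subquotient of $\Omega(\tau)/\mathfrak z^j\Omega(\tau)$ for some $j$.

The latter module has finite length, so its endomorphism algebra is finite dimensional. It is therefore annihilated by an ideal $\mathfrak c$ of finite codimension in $\U(\h)^H$. Hence it is a quotient of
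\[
\Omega(\tau)/\mathfrak c\,\Omega(\tau)=\Big(\tau^*\otimes_{\U(\kk)}\U(\g)/\mathfrak c\,\U(\g)\Big)\otimes_{\U(\g),\widetilde K}\Omega\,,
\]
where $\kk$ is the Lie algebra of $K$. The right module in parentheses has finite length, by Harish-Chandra's finiteness theorem for $\g_{\bar0}$. By right exactness, $M$ is a $\g'$-constituent of a composition factor $\pi''$ of some $\Theta(\pi)$. Since $G'$ has at most two components, Clifford theory gives $\pi''\cong\pi'\otimes\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoClassification}]
After twisting, we may assume that $\pi'=\eta(\pi)=M_1/M_2$ with $M_1\subseteq\Theta(\pi)$, for some $s$. The support of $\pi'$ lies in $\mu'(L)$, so the signature is unique. It remains to realize $\pi'$ as a quotient. We do this by increasing $s$, and we indicate the odd dimension by a subscript.

Let $I$ be the annihilator of $\pi'$. The singular elements of rank $r$ form an open subset of the variety of elements of rank at most $r$. By Theorem \ref{TheoDuality}, the annihilators of the composition factors of $\Theta(\pi)/M_1$ have varieties that miss this subset. So none of these annihilators is contained in the prime ideal $I$, and neither is their product.

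Hence there is a simple $\mathrm{ad}\,\g'$-submodule $F\subseteq\U$ with $F\,\Theta(\pi)\subseteq M_1$ and $F\not\subseteq I$. The action map gives a surjection
\[
F\otimes\Omega_s\to F\otimes\Theta(\pi)\to M_1/M_2=\pi'\,.
\]
The weights of $F$ lie in the root lattice, so $F$ is a summand of $\Sigma_t$ for all large even $t$. Since $\Omega_{s+t}\cong\Sigma_t\otimes\Omega_s$ as $(\g',K')$-modules, $\pi'$ is a quotient of $\Omega_{s+t}$.

The maximal $\pi'$-isotypic quotient of $\Omega_{s+t}$ has the form $\Theta'\otimes\pi'$. By Remark \ref{RemaFinite}, the non-zero module $\Theta'$ is finitely generated, so it has an irreducible quotient $\pi_{s+t}$. Then $\pi'$ is a quotient of $\Theta(\pi_{s+t})$, and so $\pi'=\eta(\pi_{s+t})$. Uniqueness and the formula for the multiplicity follow from Theorem \ref{TheoDuality}.
\end{proof}

\section{The stable range and the pair \texorpdfstring{$(\mathbf{OSp}(p,q|2k)\,,\Mp(2n,\R))$}{(OSp(p,q|2k), Mp(2n,R))}}\label{SectionStable}

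In this section the partner is in the stable range. Then every element of rank $r$ is singular, and $L^\circ$ meets $f^{-1}(0)$ (see Appendix \ref{AppendixFock}).

\begin{nota}\label{NotaFlat}
Let $X\subseteq W$ be an isotropic subspace of dimension $r$. In the linear case, $X$ is a pair of mutually orthogonal subspaces of $W$ and $W^*$ of dimension $r$. For complex groups we make such a choice in each factor.

The Gram determinant of $X$ is an element $\delta_X$ of the enveloping algebra of an abelian subalgebra of $\g'$. For complex groups it is the product of the two determinants. Let $E_X\subseteq E$ be the $\G$-stable isotropic subspace obtained by replacing $W$ with $X$. We set
\[
\Sigma^\flat:=\Sigma/(E_X)_{\bar1}\Sigma\,.
\]
All choices of $X$ are conjugate under the connected group generated by $\g'$, so the $\widetilde H_1$-module $\Sigma^\flat$ does not depend on $X$.
\end{nota}

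\begin{lemme}\label{LemmaMinor}
\begin{enumerate}
\item If $\delta_X$ vanishes on the variety of a two-sided ideal $I\subseteq\U$, then $I$ contains a power of $\delta_X$.
\item If $e$ is nilpotent of rank at least $r$, then $\delta_X(e)\neq0$ for some $X$.
\end{enumerate}
In the symplectic case both assertions hold for all $r\leq\frac12\dim W$.
\end{lemme}

\begin{proof}
(1) Let $t\in\g'$ act by $1$ on $X$, by $-1$ on a dual subspace, and by $0$ on a complement. The eigenvalues of $\mathrm{ad}\,t$ on $\g'$ are at most $2$, and $\delta_X$ is a polynomial in vectors of eigenvalue $2$. Some power $\delta_X^j$ lies in $\gr I$. Lift it to an eigenvector of $\mathrm{ad}\,t$ in $I$. Elements of lower degree have smaller eigenvalues, so the lift equals $\delta_X^j$.

(2) By the dominance order, the closure of the orbit of $e$ contains an element of rank $r$ and square zero. For that element the assertion is clear, and the condition is open and invariant under conjugation.
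\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoStable}]
Write $\delta=\delta_X$ and $P=P(\pi)$. By Lemma \ref{LemmaMinor}, $\eta(\pi)$ exists if and only if $\Theta(\pi)[\delta^{-1}]\neq0$ for some $X$. The same lemma and Corollary \ref{CoroIntegral} show that $I_0$ contains a power of $\delta$. Hence
\[
\Theta(\pi)[\delta^{-1}]\cong P[\delta^{-1}]^\G\,.
\]

The image of $\delta$ lies in the supercommutative subalgebra $\Sym(E_X)\subseteq\A$. Let $\mathcal Y$ be the spectrum of $\Sym(E_X)[\delta^{-1}]$, and let $\mathcal Y_0$ be its underlying variety. The action map $\G\times^G\mathcal Y_0\to\mathcal Y$ is an isomorphism on the underlying varieties and on odd tangent spaces, so it is an isomorphism. The $\G$-invariants of an equivariant sheaf on $\mathcal Y$ are therefore the $G$-invariants of its restriction to $\mathcal Y_0$. Thus
\[
P[\delta^{-1}]^\G\cong\big(P/(E_X)_{\bar1}P\big)^G[\delta^{-1}]\cong\Theta_0[\delta^{-1}]\,,
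\]
where
\[
\rho:=\pi^\vee\otimes_{\widetilde H_1}\Sigma^\flat\,,\qquad\Theta_0:=\rho\otimes_{\U(\h),\widetilde K_H}\omega\,.
\]
If $\rho=0$, we conclude that $\eta(\pi)$ does not exist.

Suppose that $\rho\neq0$, and let $x\in L^\circ\cap f^{-1}(0)$. By Lemma \ref{LemmaMinor}(2), it suffices to show that $\mu'(x)\in\Supp\Theta_0$. For pairs of Type I this follows from the work of Loke and Ma \cite{LM}, and the following argument covers all cases.

Filter the standard complex that computes the $(\h,K_H)$-homology of $\rho\otimes\omega$, using a good filtration of $\rho$. We obtain a convergent spectral sequence of $\Sym(\g')$-modules that starts from the finitely generated modules
\[
\mathrm{Tor}_j^{\C[Z]}(\gr\rho,\C[L])^{K_H}\,.
\]
The fibre of $\mu'|_L$ through $x$ is a free $K_H$-orbit in $L^\circ$, where $f$ is flat. So after localization at $\mu'(x)$ the terms with $j>0$ vanish. The term with $j=0$ does not vanish, because $f(x)=0$ lies in the support of $\gr\rho$. Hence $\gr\Theta_0$ is non-zero at $\mu'(x)$.
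\end{proof}

\begin{prop}\label{PropMp}
Let $I$ be a primitive ideal of $\U(\mathfrak{sp}(2n,\C))$ of rank $r<n$. Then $J_{r|2k}\subseteq I$ if and only if $\delta_{r+1}^{k+1}\in I$.
\end{prop}

\begin{proof}
The image of $\delta_{r+1}^{k+1}$ in $\Sym(V\otimes\C^{r+1})$ transforms under $\GL(r+1,\C)$ by $\det^{2k+2}$. Only partitions with $\lambda_{r+1}\leq2k$ occur in this algebra \cite[Chapter 5]{CW}. So the two-sided ideal $J'$ generated by $\delta_{r+1}^{k+1}$ is contained in $J=J_{r|2k}$.

Conversely, suppose that $J'\subseteq I$. Let $e$ lie in the orbit of $I$, and use the notation of Section \ref{SectionIdeals}. Choose an isotropic $X$ of dimension $r$ with $\delta_X(e)\neq0$. Then $X$ is a complement of $N$, and $N\cap X^\perp\cong X^\perp/X$ is a non-zero symplectic space. Let $v$ be a non-zero vector in it. Since $N_2$ is the radical of $N$, we have $v\notin N_2$.

The ideal $J'$ contains the $(k+1)$-st power of the Gram determinant of $X\oplus\C v$. As a function near $e$, this is
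\[
\delta_X(y)^{k+1}\,\sigma(y)(v,v)^{k+1}\,.
\]
So $(v^2)^{k+1}\in\mathrm{in}(J'_\dagger)$. The exponentials of $\g'_e$ move $v$ into $W_1$, and $R(W_1)$ is a simple $\q$-module. Hence $R(W_1)\subseteq\mathrm{in}(J'_\dagger)$, and Lemma \ref{LemmaNakayama} gives $J_\dagger=J'_\dagger\subseteq I_\dagger$. As in the proof of Theorem \ref{TheoIdeals}, it follows that $J\subseteq I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoMp}]
Here $\widetilde K$ has a genuine character with zero differential. Twisting by it, we regard the elements of $\Irr(\G)$ as $(\g,K)$-modules. The $\Sp(2k,\C)$-types of $\Sigma^\flat$ are those with $\mu_1\leq n-r$, by Theorem \ref{Skew}. So by Theorem \ref{TheoStable}, the first set is the domain of $\eta$.

By Lemma \ref{LemmaMinor}, an irreducible module has rank $r$ if and only if it is annihilated by a power of $\delta_{r+1}$ and by no power of $\delta_r$. By Proposition \ref{PropMp}, the second set therefore consists of the modules of rank $r$ annihilated by $J_{r|2k}$. It contains the image of $\eta$.

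Conversely, the arguments of Section \ref{SectionClassification} apply to any member of the second set, with $s=2k$ and $c=0$. Since $\Mp(2n,\R)$ has no non-trivial characters, Proposition \ref{PropExhaustion} shows that this member lies in the image of $\eta$. Injectivity follows from Theorem \ref{TheoDuality} and the uniqueness of the signature.
\end{proof}

\appendix

\section{Explicit realizations of the Lagrangian \texorpdfstring{$L$}{L}}\label{AppendixFock}

We recall the description of the Fock model from \cite{HoweTrans}. All groups in the second column of Table \ref{TableFock} are complex. Let $W_i$ run over the standard modules of the classical factors that appear there, together with the duals for the general linear factors. Then
\[
E_{\bar0}=\bigoplus_iW_i\otimes M_i\,,\qquad L=\bigoplus_iW_i\otimes L_i\,,
\]
and $L^*$ has the same form. The group $H$ acts on the spaces $M_i$, and $K_H$ is the joint stabilizer of the subspaces $L_i\subseteq M_i$. A point of $L$ is thus a collection of families of vectors, one family in each $W_i$.

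\begin{table}[ht]
\begin{tabular}{|c|c|l|}
\hline
$G'$ & $\Klin$ & a point of $L$\\ \hline
$\Mp(2n,\R)$ & $\GL_n$ & $p$ vectors and $q$ covectors\\ \hline
$\Sp(a,b)$ & $\Sp_{2a}\times\Sp_{2b}$ & $p$ vectors for each factor\\ \hline
$\Sp(2n,\C)$ & $\Sp_{2n}$ & $p$ vectors\\ \hline
$\SO(a,b)$ & $\mathrm S(\OO_a\times\OO_b)$ & $p$ vectors for each factor\\ \hline
$\SO^*(2n)$ & $\GL_n$ & $2p$ vectors and $2q$ covectors\\ \hline
$\SO(n,\C)$ & $\SO_n$ & $2p$ vectors\\ \hline
$\widetilde\UU(a,b)$ & $\GL_a\times\GL_b$ & $p$ vectors and $q$ covectors for $\GL_a$,\\
 & & $q$ vectors and $p$ covectors for $\GL_b$\\ \hline
$\GL(n,\R)$ & $\OO_n$ & $p$ vectors\\ \hline
$\GL(n,\mathbb H)$ & $\Sp_{2n}$ & $2p$ vectors\\ \hline
$\GL(n,\C)$ & $\GL_n$ & $p$ vectors and $p$ covectors\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The Lagrangian $L$, with $p$ and $q$ as in Table \ref{TablePairs}}\label{TableFock}
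\end{table}

The map $f$ records the Gram matrices of the families, and $Z$ is the space of all matrices of the appropriate size and symmetry. The map $\mu'$ contracts the families by means of the non-degenerate $K_H$-invariant pairings between the spaces $L_i$. Hence $x\in L^\circ$ if and only if each family is linearly independent.

In that case $\ker\mu'(x)$ is the orthogonal of the families, and $\mu'(x)^2=0$ if and only if $f(x)=0$. The table shows that the existence of independent families with zero Gram matrices depends only on $r$, and not on the signature.

\begin{proof}[Proof of Lemma \ref{LemmaGeometry}]
(1) The space $\p'$ is a space of rectangular, symmetric or skew-symmetric matrices. In the three rows with a signature it is a sum of two such spaces. The set $\mu'(L)$ is defined by bounding the rank of each block by the size of the corresponding family. For an element of rank $r$ all these bounds are equalities, and they determine the signature.

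(2) The differential of the Gram map is surjective at independent families. By Witt's theorem, the fibres of $f|_{L^\circ}$ are orbits of the product of the full isometry groups. This product is $\Klin$, except in the rows $\SO(a,b)$ and $\SO(n,\C)$, where $\Klin$ has index two in it. In those rows a point of $L^\bullet$ is fixed by a reflection, so the orbits are the same.

(3) For each factor, the stabilizer is the semidirect product of a unipotent group and the isometry group of a maximal non-degenerate subspace of the orthogonal of the families. Together these subspaces form a complement of $\ker\mu'(x)\cap\im\mu'(x)$ in $\ker\mu'(x)$. Intersecting with $K'_0$ replaces the orthogonal groups by special orthogonal groups.

(4) We have $hL=\bigoplus W_i\otimes hL_i$. If its projection to $L$ is not surjective, then for some $i$ the image of $hL_i$ is a proper subspace of $L_i$. The $i$-th family of every point in the projection is then dependent. This argument is valid over any extension of $\C$.

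Otherwise, $hL$ is the graph of a symmetric map $L\to L^*$ that acts only on the factors $L_i$. Such a map is the differential of a unique linear combination $\zeta\circ f$ of Gram entries. The resulting morphism $\X^\circ\to Z^*$ is injective, and both varieties are smooth of dimension $\dim\p$. By Zariski's main theorem it is an open embedding. Its image is affine and contains $0$, so it is the complement of the zero set of a polynomial $\Delta$ with $\Delta(0)\neq0$.
\end{proof}

\end{document}
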